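\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fk}{\mathfrak}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\wti}{\widetilde}
\newcommand{\calF}{\mathcal F}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lift}{Lift}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Signatures and Shimura lifts of spherical representations of complex groups}
\author{Claude}
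\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple group whose Weyl group contains $-1$. We show that division of the infinitesimal character by an odd integer $n$ commutes with taking signatures of invariant Hermitian forms on the spherical principal series. We also show that, at a reducibility point, an explicit average of the nearby signatures involves only representations with maximal annihilator. Together these results prove that the Shimura lift of degree $n$ preserves unitarity, under a uniqueness hypothesis on the representations with maximal annihilator. The proof is the same in all types. It applies to complementary series as well as to unipotent representations, and it uses neither a classification nor Kazhdan--Lusztig polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group of adjoint type, regarded as a real group. Write $U$ for the enveloping algebra of its complex Lie algebra $\fk g$, and $W$ for its Weyl group. The complexification $K$ of a maximal compact subgroup is isomorphic to $G$, and the Harish-Chandra modules of $G$ are $U$-bimodules. For a real weight $\la$, let $J(\la)$ be the maximal ideal of $U$ with infinitesimal character $\la$. Then $L(\la)=U/J(\la)$ is the irreducible spherical representation with parameter $\la$.

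\begin{definition}
The packet $\Pi(\la)$ is the set of irreducible Harish-Chandra modules of $G$ annihilated on both sides by $J(\la)$. We call $\la$ \emph{solitary} if $\Pi(\la)=\{L(\la)\}$.
\end{definition}

Barbasch and Tsai \cite{BT} match the $K$-structure of unipotent representations of complex Spin groups with sections of bundles on small nilpotent orbits. Their largest orbit has infinitesimal character $\rho/2$, half that of the trivial representation. The general conjecture they start from has since been settled \cite{LMM,DM}. Their example is also an instance of a second principle. The $n$-fold covers of $G$ split, and the Shimura correspondence divides infinitesimal characters by $n$. One expects this to preserve unitarity.

This is known for $GL(m,\bbC)$ \cite{T}, and for the lifts of the trivial representation that occur in residues of Eisenstein series (see \cite{KP}). Tsai, Wong and Zhang \cite{TWZ} treat $n=2$ and unipotent representations of classical groups. Real analogues are studied in \cite{ABPTV,AH}. The general difficulty is that lifting is an operation on characters, and a character does not record the sign of an invariant form.

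Here we show that in odd degree the signs lift as well. Section 2 fixes notation. Section 3 lifts characters, in every degree. Section 4 lifts signatures of irreducible principal series. Section 5 passes to reducibility points, and Section 6 compares the two lifts.

To state the outcome, let $\psi_n$ be the operation on $K$-characters adjoint to the $n$-th Adams operation. Let $s(\mu)$ be the signature character of the spherical principal series at a generic parameter $\mu$. Let $W_\la$ be the integral Weyl group, and let $\pi_\la$ be the product of the positive coroots that vanish on $\la$.

\begin{theorem}\label{t:main}
Assume $-1\in W$. Let $\la$ be real and let $n$ be odd and positive.
\begin{enumerate}
\item $\psi_n s(\mu)=s(\mu/n)$ for every generic $\mu$.
\item For every regular real $\ep$ and small $t>0$, the average
\begin{equation}\label{eq:avg}
A(\la,\ep)=\frac{\sum_{w\in W_\la}|\pi_\la(w\ep)|\,s(\la+tw\ep)}{\sum_{w\in W_\la}|\pi_\la(w\ep)|}
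\end{equation}
is a linear combination of signature characters of members of $\Pi(\la)$. If $\la$ is solitary, it is the signature character of $L(\la)$.
\item Suppose that the members of $\Pi(\la)$ are unitary and that $\la/n$ is solitary. Suppose also that $\la$ is solitary, or that $n$ is prime to the bad primes of $\fk g$. Then $L(\la/n)$ is unitary.
\end{enumerate}
\end{theorem}

The condition $-1\in W$ holds in types $A_1$, $B$, $C$, $D_{2p}$, $G_2$, $F_4$, $E_7$, $E_8$. A parameter is solitary if, for example, it is regular or its integral root system has only factors of type $A$. In classical types part (3) could in principle be compared with the classification in \cite{B}. To my knowledge it is new for $F_4$, $E_7$ and $E_8$.

The theorem falls short of the full expectation. I do not prove unitarity when $\la/n$ is not solitary, when $n$ is even, or when $-1\notin W$. For even $n$, part (3) as stated is false (see \ref{ss:even}). For every $n$ and every $G$, Section 3 does show that lifting preserves weak unipotence.

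Following signatures across walls is Vogan's method \cite{V}, and it underlies the algorithm of \cite{ALTV}. Yee \cite{Y} used it to obtain closed formulas for Verma modules. The generic spherical unitary dual is treated uniformly in \cite{C}. Section 5 relies on Bernstein's relative trace \cite{Be}, and the description of packets is that of Barbasch and Vogan \cite{BV}.

\section{Preliminaries}

\subsection{$K$-characters}
Let $R$ be the root system, $\Lambda$ the root lattice, and $\pi$ the product of all positive coroots. All weights are real, and the adjoint action on every bimodule is assumed to integrate to $G$. The Verma module of highest weight $\mu-\rho$ is $M(\mu)$.

A $K$-character is a linear function on the representation ring of $K$. The $K$-character of a module $X$ is $\ch X:V\mapsto\dim\Hom_K(V,X)$. For $\nu\in\Lambda$ put $P_\nu(V)=\dim V_\nu$. The $P_\nu$ with $\nu$ dominant are linearly independent.

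For $\la_L-\la_R\in\Lambda$, let $X(\la_L,\la_R)$ be the principal series with $K$-character $P_{\la_L-\la_R}$. In this normalization the spherical principal series is $X(\mu,\mu)$. The module $X(\la_L,\la_R)$ is irreducible unless some coroot takes nonzero integer values of the same sign on $\la_L$ and $\la_R$ \cite{Du}.

Let $\psi^nV$ be the virtual representation with character $g\mapsto\tr(g^n|V)$, and set $(\psi_nf)(V)=f(\psi^nV)$. Then
\begin{equation}\label{eq:psi}
\psi_nP_\nu=P_{\nu/n}\ \text{ if }\nu\in n\Lambda,\qquad \psi_nP_\nu=0\ \text{ otherwise}.
\end{equation}

\subsection{Packets}\label{ss:packets}
The group $W_\la=\{w\mid w\la-\la\in\Lambda\}$ is the Weyl group of the system $R_\la$ of integral roots. The stabilizer $W^0$ of $\la$ is a parabolic subgroup of it. Put $N_0=\deg\pi_\la$.

We use Lusztig's $a$-function on representations of Weyl groups \cite[Ch.~4]{L}. If a representation of a parabolic subgroup occurs in the restriction of an irreducible representation, its $a$-value is no larger. Hence $a(E\otimes\sgn)\ge N_0$ whenever $E$ is irreducible and $E^{W^0}\ne0$. Let $\calF(\la)$ be the set of irreducible representations $E$ of $W_\la$ with $E^{W^0}\neq0$ and $a(E\otimes\sgn)=N_0$. It contains
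$$
E_\la=\sgn\otimes\operatorname{Span}(W_\la\cdot\pi_\la).
$$
The second factor is the special Macdonald representation, and $\dim E_\la^{W^0}=1$. Write $\chi_\la$ for the character of $E_\la$.

The following is the standard description of modules with maximal annihilator in terms of cells. See \cite[Section 5]{BV}, applied to $R_\la$.

\begin{prop}\label{p:cells}
Let $f$ run over the linear combinations of matrix coefficients of representations in $\calF(\la)$.
\begin{enumerate}
\item The sums $\sum_{w\in W_\la}f(w)X(\la,w\la)$ form the span of $\Pi(\la)$ in the Grothendieck group.
\item Each sum $\sum_{w\in W_\la}f(w)M(w\la)$ is a linear combination of simple highest weight modules annihilated by $J(\la)$.
\end{enumerate}
\end{prop}

Thus $\la$ is solitary exactly when $\calF(\la)=\{E_\la\}$. This holds whenever $E_\la$ is alone in its family. In general put
$$
\Sigma(\la)=\frac1{|W^0|}\sum_{w\in W_\la}\chi_\la(w)X(\la,w\la).
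$$
This lies in the span of $\Pi(\la)$ and contains the trivial $K$-type once. So $\Sigma(\la)=L(\la)$ when $\la$ is solitary.

\subsection{Hermitian forms}\label{ss:forms}
In this subsection, and in Sections 4--6, we assume $-1\in W$. Let $\theta$ be the conjugate-linear automorphism of $U$ defined by the compact form of $\fk g$. It preserves the kernel of every real infinitesimal character, and so it preserves $J(\la)$. A Hermitian form on a bimodule is invariant if
$$
\langle u\xi v,\eta\rangle=\langle \xi,\theta(v)\,\eta\,\theta(u)\rangle\qquad(u,v\in U).
$$
For a nondegenerate invariant form, $\sig X$ assigns to $V$ the number of positive minus the number of negative directions in $\Hom_K(V,X)$. The form is positive definite exactly when $\sig X=\ch X$. Spherical forms are normalized to be positive on the spherical vector.

If $X$ has finite length, $\sig X$ is an integer combination of the signature characters of its Hermitian composition factors. Along a real analytic family of forms, the signature for small $t>0$ is the sum of the signatures of the Jantzen layers at $t=0$. For small $t<0$ the odd layers change sign. Both facts are in \cite[Section 3]{V}.

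Call $\mu$ \emph{generic} if no coroot is integral on it. Let $U_\mu$ be the quotient of $U$ by the infinitesimal character $\mu$, and let $\tau:U_\mu\to\bbC$ be the projection onto the $G$-invariants. It is a trace, and $\tau(a\,\theta b)$ is an invariant form. For generic $\mu$ we have $U_\mu\cong X(\mu,\mu)$, and $s(\mu)$ is the signature character of this form.

The function $s$ is $W$-invariant and constant on alcoves. On the alcoves adjacent to $0$ it equals $P_0$, by deformation to $X(0,0)$.

\section{Lifting of characters}

In this section $G$ and $n\ge1$ are arbitrary. Write $\la'=\la/n$ and $W'=W_{\la'}$. Then $W^0\subset W'\subset W_\la$ and $\pi_{\la'}=\pi_\la$. Define
$$
\Lift_n\sum_{w\in W_\la}f(w)X(\la,w\la)=\sum_{w\in W'}f(w)X(\la',w\la').
$$
By \eqref{eq:psi}, $\ch\circ\Lift_n=\psi_n\circ\ch$. If $f$ is a matrix coefficient of a representation of $W'$ without $W^0$-fixed vectors, the sum on the right is zero. This follows by averaging $f$ over $W^0$.

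\begin{prop}\label{p:lift}\
\begin{enumerate}
\item $\Lift_n\Sigma(\la)=\Sigma(\la')$.
\item If $n$ is prime to the bad primes of $\fk g$, then $\Lift_n$ maps the span of $\Pi(\la)$ into the span of $\Pi(\la')$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By construction $E_{\la'}$ is a $W'$-submodule of $E_\la$, and it contains the line $E_\la^{W^0}$. The other constituents have no $W^0$-fixed vectors, so they contribute zero.

(2) Let $\beta\in R_\la$ lie in the rational span of $R_{\la'}$. The coroots of $R_{\la'}$ form a closed subsystem. So $m\beta^\vee$ is an integer combination of them for some product $m$ of bad primes \cite[I.4]{SS}. Then $n$ divides $m\langle\la,\beta^\vee\rangle$, and hence $\beta\in R_{\la'}$. Thus $W'$ is a parabolic subgroup of $W_\la$.

Let $E\in\calF(\la)$, and let $E'$ be a constituent of $E|_{W'}$ with a nonzero $W^0$-fixed vector. Then
$$
N_0\le a(E'\otimes\sgn)\le a(E\otimes\sgn)=N_0 .
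$$
So $E'\in\calF(\la')$, and Proposition \ref{p:cells}(1) applies.
\end{proof}

Following \cite{V}, call $J(\la)$ \emph{weakly unipotent} for $G$ if the following holds. Whenever $M$ is annihilated by $J(\la)$ and $F$ is a finite dimensional representation of $G$, no infinitesimal character shorter than $\la$ occurs in $F\otimes M$.

\begin{prop}\label{p:wu}
If $J(\la)$ is weakly unipotent for $G$, then so is $J(\la/n)$.
\end{prop}

\begin{proof}
Let $\mu\in\la+\Lambda$ have stabilizer $W^\mu$. We use the criterion behind \cite[Section 5]{BV}: the infinitesimal character $\mu$ occurs in some $F\otimes M$ exactly when $E_\la^{W^\mu}\neq0$, up to replacing $\mu$ by a conjugate in $\la+\Lambda$.

Indeed, the coherent continuation to $\mu$ of the modules annihilated by $J(\la)$ can be nonzero only if some member of the family of $E_\la$ has a $W^\mu$-fixed vector. Now $\Ind_{W^\mu}^{W_\la}\sgn$ is a sum of left cell representations, and each of these contains the special member of its family. So $E_\la$ itself then has such a vector. Conversely, if it has one, then continuing the sums in Proposition \ref{p:cells}(2) to some $W_\la$-conjugate of $\mu$ gives a nonzero class, because $E_\la$ is irreducible.

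Now suppose $\mu'\in\la'+\Lambda$ and $E_{\la'}^{W^{\mu'}}\ne0$. Then $n\mu'\in\la+\Lambda$ has the same stabilizer as $\mu'$, and $E_{\la'}\subset E_\la$. Hence $|n\mu'|\ge|\la|$, that is, $|\mu'|\ge|\la'|$.
\end{proof}

Special unipotent ideals are weakly unipotent \cite{BV}, and so are the unipotent ideals of \cite{LMM}, by \cite{MY}. Proposition \ref{p:wu} extends this to their lifts of every degree.

\section{Signatures of principal series}

\subsection{} We use two facts about intertwining operators \cite{Du}.

First, in rank one, put $z=\langle\mu,\al^\vee\rangle$. On the $K$-type of dimension $2j+1$, the spherical form is the $L^2$ form multiplied by
\begin{equation}\label{eq:rank1}
\prod_{i=1}^j\frac{i-z}{i+z}.
\end{equation}

Second, consider the standard integral operator between the realizations of $X(\la_L,\la_R)$ attached to two Borel subgroups. Up to a positive constant, it acts on the lowest $K$-type by
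\begin{equation}\label{eq:gk}
\prod_\beta\max\big(\langle\la_L,\beta^\vee\rangle,\langle\la_R,\beta^\vee\rangle\big)^{-1},
\end{equation}
where $\beta$ runs over the positive roots that change sign.

For a root $\al$, let $L_\al$ be the Levi subgroup whose roots are orthogonal to $\al$. The element $-s_\al$ fixes $\al$, so it lies in $W(L_\al)$, and it acts by $-1$ on $\al^\perp$. Hence the roots of $L_\al$ span $\al^\perp$, and the adjoint group of $L_\al$ again satisfies our assumption. Let $s^\al(\mu)$ be its signature character at the projection of $\mu$ to $\al^\perp$.

For a finite sum $f=\sum c_\nu P^{L_\al}_\nu$, put $k\al*f=\sum c_\nu P_{k\al+\nu}$. This is the $K$-character induced from $e^{k\al}\otimes f$.

\begin{lemma}\label{l:wall}
Suppose that $\langle\mu_0,\al^\vee\rangle=k$ is a positive integer, and that $\pm\al$ are the only roots integral on $\mu_0$. For small $\delta>0$,
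$$
s(\mu_0+\delta\al)-s(\mu_0-\delta\al)=2\,\kappa_\al(\mu_0)\ k\al*s^\al(\mu_0),\qquad\kappa_\al(\mu_0)=\pm1 .
$$
If $n$ is an odd divisor of $k$, then $\kappa_\al(\mu_0/n)=\kappa_\al(\mu_0)$.
\end{lemma}

\begin{proof}
Choose a positive system $R^+$, depending only on $\al$, in which $\al$ is simple. Let $P=MN$ be the standard parabolic subgroup whose Levi factor has roots $\pm\al$. The element $w=-s_\al$ fixes $\al$ and carries $P$ to its opposite. Choose a representative $\dot w$ in the compact form $K_0$ that commutes with the derived group of $M$.

Let $\nu$ be the projection of $\mu$ to $\al^\perp$. Then $X(\mu,\mu)=\Ind_P^G(\sigma_z\otimes\nu)$, where $\sigma_z$ is the spherical principal series in rank one. For any Hermitian representation $\sigma$ of the adjoint group of $M$, the formula
\begin{equation}\label{eq:form}
\langle f,g\rangle=\int_{K_0}\big\langle (\mathcal Jf)(x\dot w),\,g(x)\big\rangle_\sigma\,dx
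\end{equation}
defines an invariant sesquilinear form on $\Ind_P^G(\sigma\otimes\nu)$. Here $\mathcal J$ is the standard operator from $P$ to its opposite, which is functorial in $\sigma$.

No root of $N$ is integral on $\mu_0$. So for $\sigma=\sigma_z$ the operator $\mathcal J$ is holomorphic and invertible near $\mu_0$. By \eqref{eq:gk}, the normalized spherical form is a positive multiple of \eqref{eq:form} times $\prod_{\beta\in R^+\setminus\{\al\}}\langle\mu,\beta^\vee\rangle$.

At $z=k$, the form \eqref{eq:rank1} has a simple zero on the submodule $D$ made of the $K$-types with $j\ge k$. For $z$ slightly greater than $k$, its sign on all these $K$-types is $(-1)^k$. The module $D$ is the unitary principal series with parameters $(k,-k)$. So the Jantzen filtration at $\mu_0$ has a single odd layer,
$$
\Ind_P^G(D\otimes\nu)=X(\mu_0,s_\al\mu_0),
$$
and this layer is irreducible.

The layer is also unitarily induced from $L_\al$, from the character $e^{k\al}$ tensored with the spherical principal series at $\nu$. Its invariant form that is positive on the lowest $K$-type therefore has signature character $k\al*s^\al(\mu_0)$. This proves the formula, with $\kappa_\al(\mu_0)$ equal to the sign of the Jantzen form on the lowest $K$-type.

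To find that sign, evaluate \eqref{eq:form} for $\sigma=D$. The operator $\mathcal J$ contributes \eqref{eq:gk}. Right translation by $\dot w$ contributes the scalar by which $\dot w$ acts on the extremal weight line $k\al$ of the lowest $K$-type. That $K$-type is the $k$-th Cartan power of the one with extremal weight $\al$, so the scalar is $c^k$ with $c$ independent of $k$ and $\mu_0$. Also $c^2=\al(\dot w^2)=1$. Hence
\begin{equation}\label{eq:kappa}
\kappa_\al(\mu_0)=(-c)^k\,\sgn\prod_{\beta\in R^+\setminus\{\al\}}
\frac{\langle\mu_0,\beta^\vee\rangle}{\max(\langle\mu_0,\beta^\vee\rangle,\langle s_\al\mu_0,\beta^\vee\rangle)} .
\end{equation}
The product is unchanged when $\mu_0$ is divided by $n$, and $k/n$ has the same parity as $k$.
\end{proof}

\begin{theorem}\label{t:generic}
For generic $\mu$, the character $s(\mu)$ is a finite integer combination of the $P_\nu$. If $n$ is odd, then $\psi_ns(\mu)=s(\mu/n)$.
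\end{theorem}

\begin{proof}
We use induction on the rank, the case of rank zero being trivial. Move $\mu$ inside its alcove so that the segment $(0,\mu]$ meets the walls one at a time. This changes neither side. Lemma \ref{l:wall} gives
\begin{equation}\label{eq:path}
s(\mu)=P_0+2\sum_{(\al,k)}\kappa_\al(\mu_{\al,k})\ k\al*s^\al(\mu_{\al,k}).
\end{equation}
The sum runs over roots $\al$ and integers $k$ with $0<k<\langle\mu,\al^\vee\rangle$, and $\mu_{\al,k}$ is the point where the segment meets the corresponding wall. The first assertion follows by induction.

A term of \eqref{eq:path} involves only the $P_{k\al+\nu}$ with $\nu$ in the root lattice $\Lambda_\al$ of $L_\al$. Suppose $k\al+\nu\in n\Lambda$. Pairing with $\al^\vee$ gives $n\mid2k$, so $n\mid k$. Then $\nu\in n\Lambda\cap\Lambda_\al=n\Lambda_\al$, because $L_\al$ is a Levi subgroup.

Thus $\psi_n$ kills the terms with $n\nmid k$. For $n\mid k$, the induction hypothesis gives
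$$
\psi_n\big(k\al*s^\al(\mu_{\al,k})\big)=(k/n)\al*s^\al(\mu_{\al,k}/n).
$$
The points $\mu_{\al,k}/n$ with $n\mid k$ are exactly the points where $(0,\mu/n]$ meets a wall. The signs agree by Lemma \ref{l:wall}. We obtain \eqref{eq:path} for $\mu/n$.
\end{proof}

\section{Signatures at a reducibility point}

\subsection{} Fix $\la$, a regular vector $\ep$, and a regular dominant weight $\la_1\in\la+\Lambda$. Write $U_1=U_{\la_1}$.

By \cite{BG}, the functor $B\mapsto B\otimes_{U_1}M(\la_1)$ is an equivalence. It takes the Harish-Chandra $(U,U_1)$-bimodules onto the part of category $\mathcal O$ with weights in $\la_1-\rho+\Lambda$, and it preserves left annihilators. The projective objects are the summands of the bimodules $E\otimes U_1$ with $E$ finite dimensional. Every object has a finite projective resolution. Define integers $m_\mu(B)$ by
$$
[B\otimes_{U_1}M(\la_1)]=\sum_{\mu\in\la+\Lambda}m_\mu(B)\,[M(\mu)].
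$$

A \emph{real structure} on $B$ is a conjugate-linear involution, again written $\theta$, such that $\theta(ubv)=\theta(u)\theta(b)\theta(v)$. Since $G$ is adjoint and $-1\in W$, every irreducible representation of $K_0$ is of real type. Covering by $\theta$-stable generating subspaces shows that a real bimodule has a finite resolution by real projectives. It also shows that a real projective is a real summand of some $E\otimes U_1$.

Let $F$ be a real projective, and put $F^\vee=\Hom_{U_1}(F,U_1)$, using the right action. For a $U_1$-bimodule $X$ with a nondegenerate invariant form, give
$$
F\cdot X=F\otimes_{U_1}X\otimes_{U_1}F^\vee
$$
the invariant form
\begin{equation}\label{eq:FX}
\langle p\otimes x\otimes f,\ p'\otimes x'\otimes f'\rangle=\big\langle(\theta f')(p)\,x\,f(\theta p'),\ x'\big\rangle .
\end{equation}
This form is nondegenerate. That is clear for $F=E\otimes U_1$, and it passes to real summands.

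Let $\wti U$ be the quotient of $U\otimes\bbC[[t]]$ by the infinitesimal character $\la_1+t\ep$, with $\theta(t)=t$ and the form $\tau(a\,\theta b)$. From now on, $X$ is the orthogonal sum of its Jantzen layers. Each layer is a $U_1$-bimodule.

\begin{lemma}\label{l:proj}
For a real projective $F$ and small $t>0$,
$$
\sig(F\cdot X)=\sum_\mu m_\mu(F)\,\sgn\pi(\mu+t\ep)\ s(\mu+t\ep).
$$
\end{lemma}

\begin{proof}
Lift the real idempotent that defines $F$ to one that defines a real summand $\wti F$ of $E\otimes\wti U$. Tensoring with $\wti F$ and $\wti F^\vee$ is exact. So $F\cdot X$ is the sum of the Jantzen layers of
$$
\wti F\cdot\wti U=\End_{\wti U}(\wti F).
$$
On this algebra, the form \eqref{eq:FX} is $\tau(\tr(a\,\theta b))$. It suffices to compute its signature over $\bbC((t))$, with $t$ positive.

Over this field the weights $\mu+t\ep$ are generic and pairwise nonconjugate. Hence
$$
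\wti F=\bigoplus_\mu T_\mu\otimes C_\mu,\qquad\dim C_\mu=m_\mu(F).
$$
Here $T_\mu$ is the invertible translation bimodule from $\la_1+t\ep$ to $\mu+t\ep$. Each summand is $\theta$-stable.

For $\mu\ne\mu'$, the form pairs the maps from the $\mu$-summand to the $\mu'$-summand with the maps in the opposite direction. These parts are hyperbolic and contribute nothing. The diagonal parts are $U_{\mu+t\ep}\otimes\End(C_\mu)$.

The space $C_\mu$ is the multiplicity space of the lowest $K$-type of $T_\mu$. That $K$-type is of real type, so $\theta$ acts on $C_\mu$ as an ordinary complex conjugation. The form $\tr(a\bar b)$ on $\End(C_\mu)$ is positive on symmetric matrices and negative on skew ones. Its signature is therefore $m_\mu(F)$.

On $\End(T_\mu)=U_{\mu+t\ep}$, the functional $\tau\circ\tr$ is $G$-invariant, so it is a multiple of $\tau$. By Bernstein's formula \cite{Be}, the projection of $E\otimes\wti U$ onto the infinitesimal character $\mu+t\ep$ has relative trace
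$$
\dim E_{\mu-\la_1}\cdot\frac{\pi(\mu+t\ep)}{\pi(\la_1+t\ep)} .
$$
The image of this projection is a sum of $\dim E_{\mu-\la_1}$ copies of $T_\mu$. So the multiple is $\pi(\mu+t\ep)/\pi(\la_1+t\ep)$. Its denominator is positive, and the lemma follows.
\end{proof}

The same decomposition shows that twisting a projective by $\theta$ does not change the $m_\mu$. By taking resolutions, this holds for every bimodule.

\begin{lemma}\label{l:support}
Let $B$ be a $(U,U_1)$-bimodule annihilated on the left by $J(\la)$. Then
$$
\sum_\mu m_\mu(B)\,\sgn\pi(\mu+t\ep)\ s(\mu+t\ep)
$$
is a linear combination of signature characters of members of $\Pi(\la)$.
\end{lemma}

\begin{proof}
Replacing $B$ by $B\oplus\theta B$ doubles the sum, so we may assume that $B$ is real. Let $(F^\bullet,\partial)$ be a finite resolution of $B$ by real projectives. By Lemma \ref{l:proj}, the sum equals $\sum_i(-1)^i\sig(F^i\cdot X)$.

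Form the complex with terms and differential
$$
C^j=\bigoplus_iF^{i+j}\otimes X\otimes(F^i)^\vee,\qquad
d(p\otimes x\otimes f)=\partial p\otimes x\otimes f-(-1)^j\,p\otimes x\otimes f\partial .
$$
Pair $C^j$ with $C^{-j}$ by \eqref{eq:FX} multiplied by $(-1)^{\deg p}$. This pairing is nondegenerate. Since $\partial$ commutes with $\theta$, substitution gives
$$
\langle da,b\rangle=-(-1)^j\langle a,db\rangle\qquad(a\in C^j,\ b\in C^{-j-1}).
$$
So $dC^{-1}$ is isotropic in $C^0$, and its orthogonal complement is $\ker d$. Therefore
$$
\sum_i(-1)^i\sig(F^i\cdot X)=\sig C^0=\sig H^0(C).
$$

An element of $J(\la)$ acts on $F^\bullet$ by a chain map of projective right $U_1$-modules that lifts the zero map of $B$. This chain map is homotopic to zero. So $J(\la)$ annihilates $H^0(C)$ on the left. By invariance of the form, $\theta J(\la)=J(\la)$ annihilates it on the right. All composition factors of $H^0(C)$ thus lie in $\Pi(\la)$, and \ref{ss:forms} finishes the proof.
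\end{proof}

\begin{theorem}\label{t:avg}
There are real numbers $c_\Xi$, with $c_{L(\la)}=1$, such that
$$
A(\la,\ep)=\sum_{\Xi\in\Pi(\la)\ \mathrm{Hermitian}}c_\Xi\,\sig\Xi .
$$
\end{theorem}

\begin{proof}
The function $f(w)=\sgn(w)\,\pi_\la(w^{-1}\ep)$ is a matrix coefficient of $E_\la$. By Proposition \ref{p:cells}(2) and Lemma \ref{l:support}, the sum
$$
\sum_{w\in W_\la}f(w)\,\sgn\pi(w\la+t\ep)\ s(w\la+t\ep)
$$
lies in the span of the $\sig\Xi$. As $t\to0$,
$$
\pi(w\la+t\ep)=\sgn(w)\,\pi(\la+tw^{-1}\ep)\sim\sgn(w)\,t^{N_0}\,\pi_\la(w^{-1}\ep)\,(\pi/\pi_\la)(\la).
$$
So the coefficient of $s(w\la+t\ep)=s(\la+tw^{-1}\ep)$ is $|\pi_\la(w^{-1}\ep)|$, up to a sign independent of $w$. The sum is therefore a nonzero multiple of $A(\la,\ep)$.

Each $s(\mu)$ takes the value $1$ on the trivial $K$-type, and $L(\la)$ is the only spherical member of $\Pi(\la)$. Hence $c_{L(\la)}=1$.
\end{proof}

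\begin{cor}\label{c:test}
If $\la$ is solitary, then $\sig L(\la)=A(\la,\ep)$. Consequently $L(\la)$ is unitary if and only if
$$
A(\la,\ep)=\frac1{|W^0|}\sum_{w\in W_\la}\chi_\la(w)P_{\la-w\la}.
$$
\end{cor}

By \eqref{eq:kappa} and \eqref{eq:path}, this criterion is a finite identity among the $P_\nu$.

\section{Unitarity of the lifts}

\subsection{} Let $n$ be odd, and split $W_\la$ into cosets $W'z$. Apply Theorem \ref{t:generic} to each term of \eqref{eq:avg}, and recall that $\pi_{\la/n}=\pi_\la$. We obtain
\begin{equation}\label{eq:commute}
\psi_nA(\la,\ep)=\sum_{z\in W'\backslash W_\la}p_z\,A(\la/n,z\ep),\qquad p_z>0,\quad\sum_zp_z=1 .
\end{equation}
This holds for every $\la$. Comparing it with Section 3 gives the last part of Theorem \ref{t:main}.

\begin{theorem}\label{t:unitary}
Under the hypotheses of Theorem \ref{t:main}(3), $L(\la/n)$ is unitary, and
$$
\ch L(\la/n)=\frac1{|W^0|}\sum_{w\in W_{\la/n}}\chi_\la(w)\,P_{(\la-w\la)/n}.
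$$
\end{theorem}

\begin{proof}
Since $\la/n$ is solitary, $L(\la/n)=\Sigma(\la/n)$. The formula follows from Proposition \ref{p:lift}(1).

By Corollary \ref{c:test}, the right side of \eqref{eq:commute} is $\sig L(\la/n)$. Give each $\Xi\in\Pi(\la)$ its positive definite form, so that $\sig\Xi=\ch\Xi$. Theorem \ref{t:avg} then gives
$$
\sig L(\la/n)=\sum_\Xi c_\Xi\,\psi_n\ch\Xi=\sum_\Xi c_\Xi\,\ch(\Lift_n\Xi).
$$
Each $\Lift_n\Xi$ is a multiple of $L(\la/n)$. This follows from Proposition \ref{p:lift}(1) if $\la$ is solitary, and from Proposition \ref{p:lift}(2) if $n$ is prime to the bad primes. So $\sig L(\la/n)$ is a multiple of $\ch L(\la/n)$. The trivial $K$-type shows that the multiple is $1$.
\end{proof}

\subsection{Examples}\label{ss:examples}
\begin{description}
\item[Case 1] Regular parameters are solitary. So the regular part of the spherical unitary dual is stable under division by every odd integer. In particular $L(\rho/n)$ is unitary for all odd $n$, with $K$-character $\sum_{w\in W_{\rho/n}}\sgn(w)P_{(\rho-w\rho)/n}$.

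\item[Case 2] Suppose $\fk g$ is simply laced and exactly one positive coroot vanishes on $\la$. For both $\la$ and $\la/n$, the Macdonald representation is the reflection representation of a simply laced factor, and it is alone in its family. So unitarity passes from $L(\la)$ to $L(\la/n)$ for all odd $n$. This covers the subregular Arthur parameters of $E_7$ and $E_8$.

\item[Case 3] Let $J(\la)$ be a unipotent ideal in the sense of \cite{LMM}, for instance a special unipotent one. All members of $\Pi(\la)$ are unitary by \cite[Theorem 1.1]{DM}. So $L(\la/n)$ is unitary whenever $\la/n$ is solitary and $n$ is odd and prime to the bad primes.
\end{description}

\subsection{Even degree}\label{ss:even}
Proposition \ref{p:lift}(1) holds for even $n$ as well. For type $D_{2p}$, $\la=\rho$ and $n=2$, it gives the character formula for the spherical representation attached to $[3\,2^{2p-2}\,1]$ in \cite{BT}.

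Theorem \ref{t:unitary}, on the other hand, does not extend to even $n$. In type $C_2$, the parameters $\rho=(2,1)$ and $\rho/2=(1,\frac12)$ are both regular. The segment from $0$ to $\rho/2$ crosses the wall $\mu_1+\mu_2=1$ and ends on the wall $\mu_1=1$. Corollary \ref{c:test} and \eqref{eq:path} give
$$
\sig L(\rho/2)=P_0\pm2P_{(1,1)}\pm P_{(2,0)},\qquad\ch L(\rho/2)=P_0-P_{(2,0)} .
$$
Hence $L(\rho/2)$ is not unitary.

\end{document}
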